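# KdV with rough semibounded data: natural solutions without decay, and the sharp decay rate for classical solutions

Claude

*Autonomous unpublished manuscript*

**Abstract.** Grudsky and Rybkin solved the KdV equation for data whose Schrödinger operator is bounded below and which decay rapidly at $+\infty$. We construct the global natural solution under a condition at $+\infty$ that allows $H^{-1}$ tails, $L^p$ tails for every $p<\infty$, and non-decaying tails that are uniformly locally in $H^s$ for some $s>0$. The result fails for $p=\infty$ and for $s=0$. We also prove the determinant formula when $\int^\infty x|q|<\infty$, and show that the solution is classical when $\int^\infty x^{5/4}|q|<\infty$. The exponent $5/4$ is optimal; the best previous exponent was $5/2$.

## 1. Introduction

We study real solutions of
$$u_t=-u'''+6uu',\qquad u(\cdot,0)=q,\qquad x\in\mathbb R,\ t\ge0. \tag{1.1}$$
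Let $L_q=-\partial_x^2+q$. For $q\in H^{-1}_{\rm loc}$, the inequality $L_q\ge-h^2$ is meant in the sense of quadratic forms on $C_c^\infty$.

### Known results

The main theorem of Grudsky and Rybkin [GR1] assumes that $q\in L^1_{\rm loc}$, that $L_q$ is bounded below, and that $\int^\infty e^{\gamma x^{1/\delta}}|q|<\infty$. It gives a global *natural solution*: a limit of classical solutions that does not depend on the approximation of $q$. This solution is smooth for $t>0$ and equals $-2\partial_x^2\log\det(1+\mathbb H(x,t))$ for a Hankel operator $\mathbb H$. The authors name the relaxation of the decay at $+\infty$, possibly to $L^2$, as their most important open problem.

The best results we know in this direction are the following.

* **Rough step-like data.** In [GR2] a classical solution and the determinant formula are obtained when $\sup_x\int_x^{x+1}\max(-q,0)<\infty$ and $\int^\infty x^{5/2}|q|<\infty$. This improved the exponent $11/4$ of Cohen and Kappeler [CK]. The optimal exponent is posed as a question in [GR2].
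* **Decay at both ends.** Killip and Vişan [KV] proved well-posedness in $H^{-1}(\mathbb R)$; see [O] for uniqueness. Laurens [L] allows $H^{-1}$ perturbations of certain smooth backgrounds. Rybkin [R] gives a scattering formula for $L^1\cap L^2$ data supported in $(0,\infty)$.
* **Smooth data without decay.** Using Kotani's flow [Ko], Zhang [Z] obtained global classical solutions for $q\in W^{5,\infty}(\mathbb R)$. Some smooth data that are unbounded below are treated in [KKZ].
* **Rough data without decay.** Global results cover periodic data [KT] and almost every realization of white noise [KMV]. For rough quasi-periodic data the results are local in time [T, S]. Chapouto, Killip and Vişan [CKV] proved uniqueness of bounded solutions, and left global existence open even for $\operatorname{sgn}\sin x+\operatorname{sgn}\sin\alpha x$.

### New results

For $R\ge1$ put
$$\mathcal T_R(q)=\inf\int_R^\infty\Big(f^2+\frac{b^2}{x}+\frac{(g')^2}{x^2}+\frac{g^2}{x^{9/8}}\Big)dx, \tag{1.2}$$
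where the infimum is over all real decompositions $q=f'+b+g$ on $(R,\infty)$. Define
$$\mathcal Q=\{q\in H^{-1}_{\rm loc}(\mathbb R):\ L_q\text{ is bounded below},\ \mathcal T_1(q)<\infty\},$$
$$\mathcal X=C([0,\infty);H^{-1}_{\rm loc})\cap L^2_{\rm loc}(\mathbb R\times[0,\infty)).$$

We say that $q_n\to q$ *admissibly* if $q_n\to q$ in $H^{-1}_{\rm loc}$, the $L_{q_n}$ have a common lower bound, and $\sup_n\mathcal T_1(q_n)<\infty$. The sequence is *tight* if $\sup_n\mathcal T_R(q_n)\to0$ as $R\to\infty$.

Some uniformity is needed in any definition of natural solution. Indeed, the solitons $-2n^2\operatorname{sech}^2\big(n(x+4n^2-4n^2t)\big)$ tend to zero locally at $t=0$, but sit at the origin at $t=1$.

**Theorem A.** *The solution map for Schwartz data has a unique extension $q\mapsto u$, from $\mathcal Q$ to $\mathcal X$, such that admissible convergence of the data implies weak convergence of the solutions in $L^2_{\rm loc}(\mathbb R\times[0,\infty))$. Moreover:*

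1. *$u$ solves (1.1) in the sense of distributions, and $u(0)=q$.*
2. *Tight admissible convergence of the data implies convergence in $\mathcal X$.*
3. *$u(t)\in\mathcal Q$ for all $t\geq 0$, and the maps $q\mapsto u(t)$ form a semigroup.*

**Corollary.** *The class $\mathcal Q$ contains $H^{-1}(\mathbb R)+L^p(\mathbb R)+H^s_{\rm uloc}(\mathbb R)$ for all $1\le p<\infty$ and $s>0$. It also contains every $q\in H^{-1}_{\rm loc}$ with $L_q$ bounded below that agrees with such a sum on a right half-line.*

Thus every bounded Hölder function has a global natural solution, and so does the datum of [CKV]. On $H^{-1}(\mathbb R)$ the flow is that of [KV], because convergence in $H^{-1}(\mathbb R)$ is admissible. The endpoints $p=\infty$ and $s=0$ fail.

**Theorem B.** *There is $q\in C^\infty(\mathbb R)$, vanishing on $(-\infty,2]$ and tending to $0$ at $+\infty$, with the following property. For some $R_k\to\infty$ the truncations $q1_{(-\infty,R_k)}$ lie in $C_c^\infty$, and their solutions converge in $\mathcal D'(\mathbb R\times(0,\infty))$ to a distribution that is not in $L^2((-1,2)\times(0,1))$.*

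The last theorem concerns the determinant formula and classical regularity.

**Theorem C.** *Let $q\in L^1_{\rm loc}$, let $L_q$ be bounded below, and let $\int_1^\infty x^N|q|<\infty$. Let $u$ be the solution of Theorem A.*

1. *If $N=1$, then for $t>0$ the Fredholm determinant $\tau=\det(1+\mathbb H(x,t))$ is positive and $u=-2\partial_x^2\log\tau$. The functions $u,u',u''$ are continuous for $t>0$.*
2. *If $N=5/4$, then $u'''$ and $u_t$ are also continuous for $t>0$. So $u$ is a classical solution.*
3. *For each $N<5/4$ there is such a $q\in L^1(\mathbb R)$, supported in $[1,\infty)$, with $u(\cdot,1)\notin C^3$.*

Here $\mathbb H$ is the operator of [GR1] in its Marchenko form, written out in §7.

As in [GR1], uniqueness means independence of the approximation. We do not claim uniqueness among all distributional solutions, or a determinant formula for all of $\mathcal Q$. Theorem A does not contain the results of [KT, KMV, KKZ].

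**Sources of the method.** The a priori estimate combines Kato's smoothing identity [Ka] with the Gardner variable, which was used at this regularity in [BK, KKL]. Taking differences of conservation laws at two spectral parameters is an idea from [KVZ]. Here we let the parameter grow like $\sqrt x$. The convergence proof adapts Bennewitz's proof of the Borg–Marchenko theorem [B] to both equations of the Lax pair. Section 7 uses the splitting of the reflection coefficient from [GR1] and the Airy convolution from [CK].

## 2. Preliminaries

Throughout, $h\ge1$, and $I^+$ is the closed $2$-neighbourhood of a compact interval $I$. We use the classical facts that Schwartz data have global Schwartz solutions and that the spectrum of $L_{u(t)}$ is constant.

### Approximation

If $\theta$ and $\theta'$ are bounded, then
$$\theta(f'+b+g)=(\theta f)'+(\theta b-\theta'f)+\theta g,$$
and the integrand in (1.2) grows by at most a constant factor. So decompositions on intervals with unit overlaps can be glued. In particular,
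$$\mathcal T_1(q)\lesssim_R\mathcal T_R(q)+\|q\|^2_{H^{-1}(0,R+2)}.$$
By weak compactness, $\mathcal T_R$ is lower semicontinuous under convergence of distributions.

Fix a mollifier $\eta\ge0$ supported in $[-1,1]$, and put $\eta_\lambda(x)=\lambda\eta(\lambda x)$. Fix $\beta\in C_c^\infty$ with $0\le\beta\le1$ and $\beta=1$ near $0$, and put $\beta_n=\beta(\cdot/n)$. The *standard approximants* of $q$ are $q_n=\eta_n*(\beta_n^2q)\in C_c^\infty$. If $L_q\ge-h^2$, then
$$L_{q_n}\ge-h^2-C,\qquad \mathcal T_{R+1}(q_n)\lesssim\mathcal T_R(q). \tag{2.1}$$
For the first bound, test $L_q$ on $\beta_n\varphi$ and use $\int((\beta_n\varphi)')^2=\int\beta_n^2(\varphi')^2-\beta_n\beta_n''\varphi^2$. Then note that mollification averages translates. The second bound follows from the gluing formula. Hence the standard approximants of $q\in\mathcal Q$ converge admissibly and are tight.

*Proof of the Corollary.* All three spaces lie in $H^{-1}_{\rm uloc}$, whose elements are infinitesimally form bounded with respect to $-\partial_x^2$. It remains to check $\mathcal T_1<\infty$. This is clear for $H^{-1}$, which contains $L^p$ for $p\le2$. For $2<p<\infty$, take $b=q$ and use Hölder's inequality.

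For $q\in H^s_{\rm uloc}$ with $0<s\le1$, take $g=\eta_{2^j}*q$ and $b=q-g$ in the region $x\sim4^j$. On each unit interval, the $L^2$ norms of $b,g',g$ are $O(2^{-js})$, $O(2^{j(1-s)})$ and $O(1)$. The region therefore contributes $O(4^{-js}+4^{-j/8})$ to (1.2). Now glue. ∎

### Gardner variables

Let $u$ be a Schwartz solution and $\operatorname{Re}\kappa>0$. The Jost solutions $\psi_\pm\sim e^{\mp(\kappa x-4\kappa^3t)}$, $x\to\pm\infty$, solve the compatible Lax equations
$$\psi''=(u+\kappa^2)\psi,\qquad \psi_t=(2u-4\kappa^2)\psi'-u'\psi. \tag{2.2}$$
They have no zeros if $\kappa\notin\mathbb R$, or if $\kappa>h$ and $L_u\ge-h^2$. In these cases put
$$w=w_\kappa=-\kappa-\psi_+'/\psi_+,\qquad \ell=\log\psi_++\kappa x-4\kappa^3t.$$
The function $w$ is Schwartz in $x$, and (2.2) gives
$$u=-w'+w^2+2\kappa w, \tag{2.3}$$
$$\ell'=-w,\qquad \ell_t=w''-6\kappa w^2-2w^3,\qquad w_t=-w'''+(6\kappa w^2+2w^3)'. \tag{2.4}$$
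Consequently
$$(w^2)_t=G',\qquad G=\Phi-(w^2)'',\qquad \Phi=3(w')^2+8\kappa w^3+3w^4. \tag{2.5}$$
Squaring (2.3) yields
$$u^2=(w')^2+(w^2+2\kappa w)^2-\big(\tfrac23w^3+2\kappa w^2\big)', \tag{2.6}$$
$$\Phi=3u^2-12\kappa^2w^2-4\kappa w^3+(2w^3+6\kappa w^2)'. \tag{2.7}$$
For real $\kappa$, the inequality $u^2\le2(w')^2+2(w^2+2\kappa w)^2$ gives
$$\Phi+8\kappa^2w^2\ge u^2+w^4. \tag{2.8}$$

Let $\Sigma$ be the union of the eight rays $\arg\kappa=\pm\frac{\pi}{16},\pm\frac{3\pi}{16},\pm\frac{5\pi}{16},\pm\frac{7\pi}{16}$.

**Lemma 2.1.** *There is an absolute constant $c>0$ with the following property. Let $u$ be a real Schwartz function. Suppose that either $\kappa\in\Sigma$, or $\kappa\ge h/c$ and $L_u\ge-h^2$. Suppose that $u=f'+g_1+g_2$ on $I^+$, with real terms, and that*
$$A:=1+\|f\|_{L^2(I^+)}+|\kappa|^{-1}\|g_1\|_{L^2(I^+)}+|\kappa|^{-1/2}\|g_2\|_{L^1(I^+)}\le c|\kappa|^{1/2}.$$
*Then, with absolute constants,*
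$$\|w\|_{L^2(I)}+|\kappa|^{-1/2}\|w+f\|_{L^\infty(I)}\lesssim A, \tag{2.9}$$
$$|\kappa|\,\|w\|_{L^2(I)}+|\kappa|^{1/2}\|w\|_{L^\infty(I)}\lesssim1+\|u\|_{L^2(I^+)}. \tag{2.10}$$

*Proof.* Write $I=[x_1,x_2]$, $g=g_1+g_2$ and $v=w+f$. We first claim that
$$|2\kappa+v|=|\kappa-\psi_+'/\psi_++f|\gtrsim|\kappa|\quad\text{on }[x_1,x_2+2].$$
We have
$$\operatorname{Im}\frac{\psi_+'}{\psi_+}(x)=-\operatorname{Im}(\kappa^2)\,|\psi_+(x)|^{-2}\int_x^\infty|\psi_+|^2. \tag{2.11}$$
For $\kappa\in\Sigma$ this has the opposite sign to $\operatorname{Im}\kappa$, which proves the claim in that case.

By (2.11), $\psi_+'/\psi_+$ is a Herglotz function of $-\kappa^2$, so it decreases in real $\kappa>h$. For real $\kappa$ it therefore suffices to show that $Y<\kappa/2$, where $Y$ is $\psi_+'/\psi_+-f$ at the parameter $2h$. This function satisfies
$$Y'=g+4h^2-(Y+f)^2\le|g|+4h^2+f^2-\tfrac12Y^2.$$
If $c$ is small, the integral of $|g|+4h^2+f^2$ over any subinterval of $I^+$ of length $8/\kappa$ is at most $\kappa/4$. So $Y(x_0)\ge\kappa/2$ would give $Y(x)\ge\kappa/4+\frac12\int_x^{x_0}Y^2$ on $[x_0-8/\kappa,x_0]$. This forces $Y$ to blow up on that interval. The claim follows.

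Thus $\rho=v/(2\kappa+v)$ is bounded by an absolute constant. By (2.3),
$$\rho'=2\kappa\rho-f(1-\rho^2)+\frac{f^2-g}{2\kappa}(1-\rho)^2.$$
Integrate from $x_2+2$ to the left, and use $\operatorname{Re}\kappa\gtrsim|\kappa|$ and Young's inequality. On $[x_1,x_2+1]$ this gives $\|\rho\|_2\lesssim A|\kappa|^{-1}$ and $\|\rho\|_\infty\lesssim A|\kappa|^{-1/2}$. For small $c$ we have $|\rho|\le\frac12$. Since $v=2\kappa\rho/(1-\rho)$, we obtain (2.9) on $[x_1,x_2+1]$.

Finally, regard (2.3) as the linear equation $w'=(2\kappa+w)w-u$. For small $c$,
$$\int_x^y|w|\le CA(y-x)^{1/2}\le1+(y-x)\operatorname{Re}\kappa .$$
Integrate the equation from a point of $[x_2+\frac12,x_2+1]$ at which $|w|\lesssim A$. Young's inequality gives (2.10). ∎

**Lemma 2.2.** *Let $q_n=f_n'$ be real Schwartz functions, with $f_n\to f$ in $L^2_{\rm loc}$ and $L_{f'}$ bounded below. Then the Weyl functions*
$$m_\pm^n(z)=(\psi_\pm'/\psi_\pm)(0)-f_n(0),\qquad z=-\kappa^2,$$
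*of $q_n$ converge for all nonreal $z$. If also $L_{q_n}\ge-h^2$ and $\kappa>h$, then the functions $w_\kappa$ of $q_n$ converge in $L^2_{\rm loc}$.*

*Proof.* With $\psi^{[1]}=\psi'-f_n\psi$, the eigenvalue equation reads
$$\psi'=f_n\psi+\psi^{[1]},\qquad(\psi^{[1]})'=-(z+f_n^2)\psi-f_n\psi^{[1]}.$$
Its coefficients converge in $L^1_{\rm loc}$. Let $U_n,V_n$ be the solutions with $(\psi,\psi^{[1]})(0)=(1,0)$ and $(0,1)$. They converge locally uniformly, together with their quasi-derivatives, to limits $U,V$.

By (2.11), $\int_0^\infty|U_n+m_+^nV_n|^2=\operatorname{Im}m_+^n/\operatorname{Im}z$. So $m_+^n$ is bounded. Every limit point $m$ is nonreal and satisfies $U+mV\in L^2(0,\infty)$.

Two distinct limit points would give $V\in L^2(0,\infty)$. The real part of the form of $L_{f'}-z$ on $\beta_kV1_{x>0}$ equals $\int_0^\infty(\beta_k')^2|V|^2$, which would then tend to $0$. This is impossible when $\operatorname{Re}z$ is below the lower bound of $L_{f'}$. So $m_+^n$ converges for such $z$, and for all nonreal $z$ by Vitali's theorem. The same argument applies to $m_-^n$.

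If $L_{q_n}\ge-h^2$, the Herglotz representation extends the convergence to $\mathbb C\setminus[-h^2,\infty)$. For $z<-h^2$, the positive solutions $U_n+m_+^nV_n$ converge to a nontrivial nonnegative solution $\psi$. It has no zeros, because at a zero the $C^1$ function $\psi e^{-\int f}$ would have nonzero derivative. Hence $w_\kappa+f_n=-\kappa-\psi_+^{[1]}/\psi_+$ converges locally uniformly. ∎

## 3. The a priori estimate

A wave of frequency $\xi$ travels with velocity $-3\xi^2$. At position $x$ we should therefore measure frequencies above $\sqrt x$ in $H^{-1}$, and give little weight to lower frequencies. We build an energy that does this.

Fix $T\ge1$ and a large integer $J$. Put
$$\kappa_j=2^j,\qquad\epsilon_j=\kappa_j^{-1/4},\qquad X_j=64T\kappa_j^2,\qquad B_j=[X_j,X_{j+1}].$$
Let $\chi$ increase from $0$ to $1$, with $\chi'$ the fourth power of a smooth function that is nonzero exactly on $(1,16)$. Then $(\chi''')^2\lesssim\chi'$. For $0\le t\le T$ set
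$$\chi_j(x)=\chi(x/X_j),\qquad \zeta(x,t)=\chi_{J-1}\big(x+8\kappa_J^2(T-t)\big),$$
$$\phi_J=\zeta-\chi_J,\qquad\phi_j=\chi_{j-1}-\chi_j\quad(j>J).$$
Each $\phi_j$ is nonnegative, is supported in $I_j=[X_{j-1}/2,X_{j+2}]$, and satisfies $\phi_j\gtrsim1$ on $B_j^+$. For $j>J$ its support is $B_{j-1}\cup B_j\cup B_{j+1}$.

For a Schwartz solution $u$, write $w_j=w_{\kappa_j}$ and
$$y_j=w_j-w_{j+1},\qquad s_j=2w_{j+1}-w_j,\qquad\sigma_j=\tfrac13(4w_{j+1}^2-w_j^2).$$
Define
$$\mathcal N=\sum_{j\ge J}\epsilon_j\int\phi_jw_j^2,\qquad\mathcal S=\sum_{j>J}\int\phi_js_j^2,\qquad\mathcal D=\sum_{j\ge J}\kappa_j^{-9/4}\int_{B_j^+}u^2 .$$
For a fixed Schwartz solution, the $w_j$ are bounded in Schwartz space uniformly in $j\geq J$ and $t\le T$. This justifies the termwise operations below.

**Proposition 3.1.** *Let $q$ be Schwartz, with $L_q\ge-h^2$ and $\mathcal T_1(q)\le M$. For $J\ge J_0(h,M,T)$,*
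$$\sup_{t\le T}(\mathcal N+\mathcal S)+\int_0^T\Big(\mathcal D+\int\chi_J'\,(s_{J+1}')^2dx\Big)dt\le C(T)\,\mathcal T_{4^J}(q)+\delta_J, \tag{3.1}$$
*where $\delta_J=\delta_J(h,M,T)\to0$ as $J\to\infty$.*

*Proof.* We work on a time interval $[0,T']\subset[0,T]$ on which $\mathcal N\le K$. The constant $K\ge1$ is chosen at the end. Implied constants depend only on $T$. The symbol $o(1)$ denotes a quantity that tends to $0$ as $J\to\infty$, at a rate depending only on $h,M,T,K$.

**Step 1: error terms.** On $B_l$, $l\ge J$, put $\omega=\sum_{|i-l|\le3}|w_i|$. Put $n_l=1+\|w_l\|^2_{L^2(B_l^+)}$. Then
$$\sum_l\epsilon_ln_l\lesssim\mathcal N+o(1),\qquad n_l\lesssim K\kappa_l^{1/4}.$$
For large $J$, Lemma 2.1 applies to each $w_i$ with $|i-l|\le 3$, using $f=-w_l$, $g_1=2\kappa_lw_l$ and $g_2=w_l^2$. Here $A\lesssim n_l^{1/2}$. We obtain
$$\int_{B_l}\omega^2\lesssim n_l,\qquad\|w_i-w_l\|_{L^\infty(B_l)}\lesssim K^{1/2}\kappa_l^{5/8},\qquad\int_{B_l}\omega^4\lesssim K\kappa_l^{-3/4}\Big(1+\int_{B_l^+}u^2\Big). \tag{3.2}$$
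Let $\Delta=\max_{|i-l|\le3}|w_i-w_l|$ on $B_l$. Then
$$\sum_l\int_{B_l}\big(\kappa_l^{-1}\Delta+\kappa_l^{-3}\big)\omega^2\lesssim K^{3/2}\sum_{l\geq J}\kappa_l^{-1/8}=o(1). \tag{3.3}$$
Since $\kappa_l^{-1}\omega^3\le\epsilon_l\omega^2+\kappa_l^{-7/4}\omega^4$, we also have
$$\sum_l\int_{B_l}\big(\epsilon_l\omega^2+\kappa_l^{-1}\omega^3+\kappa_l^{-2}\omega^4\big)\lesssim\mathcal E:=\mathcal N+o(1)(1+\mathcal D). \tag{3.4}$$

**Step 2: coercivity.** Subtracting two copies of (2.3) gives
$$y_j'=w_j^2-w_{j+1}^2-2\kappa_js_j. \tag{3.5}$$
Since $3\sigma_j=3s_j^2+4s_jy_j$, it follows that
$$\sigma_j=s_j^2+\frac{2}{3\kappa_j}y_j^2(w_j+w_{j+1})-\frac{(y_j^2)'}{3\kappa_j}. \tag{3.6}$$

Next let $d=s_j-s_{j+1}=2y_{j+1}-y_j$. By (3.5), $d'=2\kappa_j(s_j-4s_{j+1})+O(\omega^2)$ on the support of $\phi_j$, for $j>J$. Also
$$d\,(s_j-4s_{j+1})=\tfrac52d^2+\tfrac32(s_{j+1}^2-s_j^2).$$
Hence
$$s_{j+1}^2\le s_j^2+\frac{(d^2)'}{6\kappa_j}+O(\kappa_j^{-1}\Delta\,\omega^2). \tag{3.7}$$

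Integrate (3.6) and (3.7) against $\phi_j$ or $\kappa_j^2\chi_j'$, for $j>J$. These weights have derivatives $O(\kappa_j^{-2})$, so by (3.3) the errors sum to $o(1)$. Since $\kappa_j^2\chi_j'\lesssim\phi_j+\phi_{j+1}$, we obtain
$$\sum_{j>J}\int\kappa_j^2\chi_j'\,(16\sigma_{j+1}-\sigma_j)\le C\mathcal S+o(1). \tag{3.8}$$
In the same way, the energy
$$E=\mathcal N+\sum_{j>J}(1-2\epsilon_j)\int\phi_j\sigma_j$$
satisfies
$$\tfrac12(\mathcal N+\mathcal S)-o(1)\le E\le\mathcal N+\mathcal S+o(1). \tag{3.9}$$

**Step 3: the time derivative.** Let $G_j$ be the flux (2.5) for $w_j$, and put $H_j=\frac13(4G_{j+1}-G_j)$. Then $\partial_t\sigma_j=H_j'$. Put
$$P_J=\epsilon_JG_J,\qquad P_j=(1-2\epsilon_j)H_j+\epsilon_jG_j\quad(j>J).$$
Summation by parts gives
$$\dot E=\epsilon_J\int(\zeta_tw_J^2-\zeta'G_J)-\sum_{j\ge J}\int\chi_j'\,(P_{j+1}-P_j). \tag{3.10}$$
We have $\zeta_t=-8\kappa_J^2\zeta'$ and $\zeta'''w^2\le\zeta'w^4+(\zeta''')^2/(4\zeta')$. By (2.8), the first term of (3.10) is therefore at most $-\epsilon_J\int\zeta'u^2+o(1)$.

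Write $Y_j\simeq\tilde Y_j$ if $\sum_j\big|\int\chi_j'(Y_j-\tilde Y_j)\big|\lesssim\mathcal E$. By (3.4) and $|\chi_j^{(k)}|\lesssim\kappa_j^{-2k}$, the following are $\simeq0$:

* terms of size $O(\epsilon_j\kappa_j^2\omega^2+\kappa_j\omega^3+\omega^4)$;
* first derivatives of terms of size $O(\kappa_j\omega^2+\omega^3)$;
* second derivatives of terms of size $O(\omega^2)$.

So (2.7) gives $G_i\simeq3u^2-12\kappa_i^2w_i^2$ for $i=j,j+1,j+2$. In particular, $\epsilon_j$ times any of $G_j,G_{j+1},H_j,H_{j+1}$ is $\simeq3\epsilon_ju^2$. Using $\kappa_{j+1}^2w_{j+1}^2-\kappa_j^2w_j^2=3\kappa_j^2\sigma_j$, we find
$$P_{j+1}-P_j\simeq3(\epsilon_j-\epsilon_{j+1})u^2+\begin{cases}12\kappa_j^2(\sigma_j-16\sigma_{j+1}),&j>J,\\ (1-2\epsilon_J)H_{J+1},&j=J.\end{cases}$$

The $\sigma$ terms are controlled by (3.8). For $j=J$, write $s=s_{J+1}$ and $y=y_{J+1}$. By (2.5) and (3.5),
$$H_{J+1}\simeq4(w_{J+2}')^2-(w_{J+1}')^2=3(s')^2+4s'y'\ge2(s')^2-4\kappa_{J+1}(s^2)'-C\omega^4.$$
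The last two terms are $\simeq0$.

Finally, $\chi_j'\gtrsim\kappa_j^{-2}$ on $[2X_j,8X_j]$, and $\zeta'\gtrsim\kappa_J^{-2}$ on $[X_J/2,2X_J]$. So the $u^2$ terms in (3.10) sum to at most $-c_1\mathcal D$, with $c_1=c_1(T)>0$. For large $J$ we absorb the term $o(1)\mathcal D$ and use (3.9):
$$\dot E+\tfrac{c_1}{2}\mathcal D+\int\chi_J'\,(s_{J+1}')^2\le CE+o(1). \tag{3.11}$$

**Step 4: the initial energy.** Choose a decomposition $q=f'+b+g$ on $(4^J,\infty)$ that attains $\mathcal T_{4^J}(q)$ to within $2^{-J}$. Let $t_j$ be the part of the integral (1.2) taken over $(I_j^+)^+$. Then $\sum_j t_j\lesssim\mathcal T_{4^J}(q)+o(1)$.

For $\kappa\in\{\kappa_j,\kappa_{j+1}\}$, Lemma 2.1 with $g_1=b+g$ gives
$$\|w_\kappa\|^2_{L^2(I_j^+)}\lesssim1+\kappa_j^{1/4}t_j.$$
Hence $\mathcal N(0)\lesssim\sum_j t_j+o(1)$.

The function $p_\kappa=w_\kappa+f-g/(2\kappa)$ obeys the same $L^2(I_j^+)$ bound, and
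$$p_\kappa'=2\kappa p_\kappa-2\kappa f-b-\frac{g'}{2\kappa}+w_\kappa^2.$$
Integrate to the left from a point of the last unit interval of $I_j^+$ where $|p_\kappa|\le\|p_\kappa\|_{L^2(I_j^+)}$. Young's inequality gives
$$\|p_\kappa\|_{L^2(I_j)}\lesssim t_j^{1/2}+(1+M)\kappa_j^{-1/4}.$$
Since $s_j=2p_{\kappa_{j+1}}-p_{\kappa_j}-f$, we get $\mathcal S(0)\lesssim\sum_j t_j+o(1)$.

Gronwall's inequality, applied to (3.11), now gives (3.1) on $[0,T']$, with $C(T)$ independent of $K$. Take $K=C(T)M+2$, and then $J$ large. Then $\mathcal N(0)\le K-1$, and the bound $\mathcal N\le K$ improves to $\mathcal N\le K-1$. By continuity we may take $T'=T$. ∎

**Corollary 3.2.** *If Schwartz data $q_n$ converge admissibly, then for all $T$ and all compact $I$,*
$$\sup_n\Big(\sup_{t\le T}\|u_n(t)\|_{H^{-1}(I)}+\|u_n\|_{L^2(I\times[0,T])}\Big)<\infty. \tag{3.12}$$

*Proof.* Given $a\in\mathbb R$, take $J\ge J_0$ with $X_J\ge a+16$. Let $\theta=\chi(\cdot-a)-\chi_J$, a nonnegative function in $C_c^\infty$. By (2.5), (2.8) and $(\chi''')^2\lesssim\chi'$,
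$$\frac d{dt}\int\theta w_J^2+\int\chi'(x-a)\,u_n^2\le C_J+\int\chi_J'G_J .$$
The last term is at most $3\int\chi_J'u_n^2+C\mathcal E$, and its time integral is bounded by (3.1). The initial value of $\int\theta w_J^2$ is bounded by Lemma 2.2. Since $a$ is arbitrary and $J$ may be as large as we wish, (2.3) gives (3.12). ∎

## 4. Local bounds force convergence

For $r>0$ let $S_r=\{z:z^8\in(-\infty,-r^8]\}$. This is the set of points $z=-\kappa^2$ with $\kappa\in\Sigma$ and $|z|\ge r$.

**Lemma 4.1.** *Let $F$ be entire, with $\log|F(z)|\le C_F(1+|z|^2)$ for some $C_F$. If $\log|F|\le C_1+C_2|z|^2$ on $S_r$, with $C_2\geq 0$, then $\log|F|\le C_1+3C_2(r^2+|z|^2)$ on $\mathbb C$.*

*Proof.* Off $S_r$, the principal branch $Z=(z^8+r^8)^{1/4}$ is analytic. It satisfies $|\arg Z|\le\pi/4$ and $\big||Z|-|z|^2\big|\le r^2$. The subharmonic function
$$\log|F|-\sqrt2\,C_2\operatorname{Re}Z-\varepsilon\operatorname{Re}Z^{3/2}$$
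tends to $-\infty$ at infinity and is at most $C_1+C_2r^2$ on $S_r$. Apply the maximum principle and let $\varepsilon\to0$. ∎

**Proposition 4.2.** *Let $u_n$ be Schwartz solutions satisfying (3.12). Suppose that $u_n(0)\to q$ in $H^{-1}_{\rm loc}$, with $L_q$ bounded below. Then $u_n$ converges weakly in $L^2_{\rm loc}$, and the limit depends only on $q$.*

*Proof.* Fix $T$ and an interval $I$ with $0$ in its interior. Constants may depend on $I$ and $T$, but not on $n$ or $\kappa$. Let $f_n(\cdot,t)$ be the primitive of $u_n(t)$ with mean zero on $[0,1]$. It is bounded in $L^2(I^+)$. So Lemma 2.1 applies, with $A\lesssim1$, for all $-\kappa^2\in S_r$ once $r$ is large.

**Step 1: asymptotics on the rays.** Normalize $\psi_\pm(0,0)=1$, and write
$$\psi_\pm=\exp\big(\mp(\kappa x-4\kappa^3t)+\ell_\pm\big),\qquad\ell_\pm(0,0)=0.$$
By (2.3), $2\kappa w=(w+f_n)'-w^2$. So by (2.9), the oscillation of $\ell_+(\cdot,t)$ on $I$ is $O(|\kappa|^{-1/2})$.

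By (2.9), (2.10) and (3.12),
$$\int_0^T\!\!\int_I\big(|w|+|\kappa||w|^2+|w|^3\big)\lesssim|\kappa|^{-1}.$$
By (2.4), the average of $\ell_+$ against a fixed bump function in $I$ thus changes by $O(|\kappa|^{-1})$ during $[0,T]$. The symmetry $(x,t)\mapsto(-x,-t)$ gives the same facts for $\ell_-$. Therefore
$$|\ell_\pm|\lesssim|\kappa|^{-1/2}\ \text{ on }I\times[0,T],\qquad m_\pm^n=\mp\kappa+O(|\kappa|^{1/2}). \tag{4.1}$$
Here $m_\pm^n$ are the Weyl functions of $u_n(0)$, and their estimate is (2.9) at the origin.

Now use $2\kappa w=u_n+w'-w^2$ and its reflected version. For each test function $\varphi$ supported in the interior of $I\times[0,T]$,
$$\big|\langle u_n+\kappa(\ell_+-\ell_-)',\varphi\rangle\big|\lesssim_\varphi|\kappa|^{-1}. \tag{4.2}$$

**Step 2: entire functions.** Let $U_n,V_n$ solve both equations (2.2), with $(\psi,\psi'-f_n\psi)=(1,0)$ and $(0,1)$ at $(x,t)=(0,0)$. Written as first-order systems, these equations have coefficients that are polynomials of degree at most $2$ in $z=-\kappa^2$. So $U_n$ and $V_n$ are entire in $z$ and satisfy the growth hypothesis of Lemma 4.1.

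Since $\psi_\pm=U_n+m_\pm^nV_n$, (4.1) bounds $U_n$ and $V_n$ on $S_r$ by $Ce^{C|z|^{3/2}}$. By Lemma 4.1,
$$|U_n|+|V_n|\le Ce^{C|z|^2}\quad\text{on }\mathbb C,\text{ uniformly in }n.$$

**Step 3: comparison.** Take two subsequences, and mark the second by tildes. Fix $(x,t)\in I\times[0,T]$, and put $F_n=U_n\tilde V_n-V_n\tilde U_n$. By Lemma 2.2, $m_\pm^n-\tilde m_\pm^n\to0$. Hence, for fixed $z\in S_r$,
$$(m_+^n-m_-^n)F_n=\psi_-\tilde\psi_+-\psi_+\tilde\psi_-+o(1)=e^{\ell_-+\tilde\ell_+}-e^{\ell_++\tilde\ell_-}+o(1) \tag{4.3}$$
as $n\to\infty$.

The $F_n$ form a normal family. By (4.1) and (4.3), every limit function is $O(|z|^{-1/2})$ on $S_r$. By Lemma 4.1 and Liouville's theorem it vanishes identically. So $F_n\to0$.

For large $|\kappa|$ the exponents in (4.3) are small. It follows that $(\ell_+-\ell_-)-(\tilde\ell_+-\tilde\ell_-)\to0$, pointwise and boundedly on $I\times[0,T]$. By (4.2),
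$$\limsup_n|\langle u_n-\tilde u_n,\varphi\rangle|\lesssim_\varphi|\kappa|^{-1}.$$
Letting $|\kappa|\to\infty$ shows that $u_n$ has only one weak limit point. Interlacing two sequences shows that the limit depends only on $q$. ∎

## 5. Proof of Theorem A

Let Schwartz data $q_n$ converge admissibly to $q$. Such data exist by (2.1). By Corollary 3.2 and Proposition 4.2, $u_n$ converges weakly to a limit $u$ determined by $q$. This defines the extension and shows that it is unique.

**Step 1: compactness.** Fix $I$ and $T$. Choose a real $\kappa$ so large that Lemma 2.1 applies on $I$ for all $n$ and all $t\le T$. Let $w^n$ be the Gardner variable of $u_n$.

By (2.9), (2.10) and (2.3), $w^n$ is bounded in $L^\infty_tL^2(I)\cap L^2_tH^1(I)$, and hence in $L^6(I\times[0,T])$. By (2.4), $\partial_tw^n$ is bounded in $L^2_tH^{-2}(I)$. By the Aubin–Lions and Arzelà–Ascoli theorems, a subsequence converges to some $w$:

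* strongly in $L^4(I\times[0,T])$;
* weakly in $L^2_tH^1(I)$;
* weakly in $L^2(I)$, uniformly in $t$.

By Lemma 2.2, $w^n(0)\to w(0)$ strongly. The limit satisfies (2.3) and the last equation of (2.4).

For smooth $\varphi$ vanishing near $\partial I\times[0,T]$, and every $t\le T$, we claim that
$$\int_I\varphi w^2\,dx\,\Big|_0^t=\int_0^t\!\!\int_I\big((\varphi_t+\varphi''')w^2-\varphi'\Phi\big). \tag{5.1}$$
To see this, mollify the equation for $w$ in $x$, and multiply by $\varphi$ times the mollified $w$. Every term converges when the mollification is removed, because $w'$ and $6\kappa w^2+2w^3$ lie in $L^2(I\times[0,T])$.

Weak continuity and (5.1) show that $w$ is continuous in time with values in $L^2$, locally in the interior of $I$. By (2.3), $u\in\mathcal X$ and $u(0)=q$.

**Step 2: the equation.** Along a subsequence, $(u_n-u)^2$ converges to a Radon measure $\mu$ on $\mathbb R\times[0,T]$. Then $u_n^2\to u^2+\mu$. By (2.3), also $\Phi(w^n)\to\Phi(w)+3\mu$.

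Subtract (5.1) for $w$ from (5.1) for $w^n$, taking $t=T$ and $\varphi(\cdot,T)=0$. In the limit, $\int\varphi'\,d\mu=0$. As $I$ is arbitrary, $\mu=dx\otimes\nu(dt)$ on $\mathbb R\times[0,T)$ for some measure $\nu$. Hence $(u_n^2)'\to(u^2)'$, and $u$ solves (1.1).

**Step 3: strong convergence.** Suppose that $q_n$ is tight. In the notation of §3, (2.3) gives
$$u_n+s_{J+1}'=2(w_{J+2}^2+2\kappa_{J+2}w_{J+2})-(w_{J+1}^2+2\kappa_{J+1}w_{J+1}).$$
By (3.2) and the compactness argument of Step 1, the right side is precompact in $L^2(\operatorname{supp}\chi_J'\times[0,T])$. Along a subsequence, $u-u_n$ therefore equals $s_{J+1}'$ minus its weak limit, up to an error that vanishes in $L^2$. Since $\int\chi_J'=1$, (3.1) gives
$$\nu([0,T))\le\limsup_n\int_0^T\!\!\int\chi_J'\,(s_{J+1}')^2\le C\sup_n\mathcal T_{4^J}(q_n)+\delta_J .$$
Letting $J\to\infty$ gives $\nu=0$. As $T$ is arbitrary, $u_n\to u$ in $L^2_{\rm loc}$.

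Now $\Phi(w^n)\to\Phi(w)$ in $L^1$. For a cutoff $\theta$ supported in the interior of $I$, (5.1) shows that $\|\theta w^n(t)\|_2\to\|\theta w(t)\|_2$ uniformly in $t$. We also have uniform weak convergence, and the curve $\theta w(t)$ is compact in $L^2$. So $\theta w^n\to\theta w$ in $C_tL^2$. By (2.3), $u_n\to u$ in $\mathcal X$.

**Step 4: general sequences.** Let $q_n\in\mathcal Q$ converge admissibly to $q$. By Step 3 we can choose a standard approximant $\tilde q_n$ of $q_n$ whose distance from $q_n$ in $H^{-1}_{\rm loc}$ is below $1/n$, and whose solution is within $1/n$ of $u_n$ in $\mathcal X$. By (2.1), $\tilde q_n\to q$ admissibly, and $\tilde q_n$ is tight if $q_n$ is. Both continuity statements follow.

**Step 5: invariance.** Let $q_n$ be the standard approximants of $q$. Fix $t\le T$ and $J\ge J_0$. For $j>J$, omit the index $j$ from $\kappa,s,y$. By (2.3) and (3.5),
$$u_n=-s'+6\kappa s+4\kappa y+r,\qquad r=2w_{j+1}^2-w_j^2 .$$
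By (3.2) and (3.5), both $r$ and $y'+2\kappa s$ are $O(\kappa^{1/4})$ in $L^1(B_j^+)$, uniformly in $n$.

Write $\delta_0-\eta_\kappa=k'$, where $|k|\le1$ and $k$ is supported in $[-1/\kappa,1/\kappa]$. Then $u_n=f'+b+g$ with
$$f=-s+k*r,\qquad b=6\kappa s+4\kappa\,k*y'+\eta_\kappa*r,\qquad g=4\kappa\,\eta_\kappa*y.$$
On the $1$-neighbourhood of $B_j$, Young's inequality gives
$$\|f\|_2+\kappa^{-1}\|b\|_2+\kappa^{-2}\|g'\|_2\lesssim\|s\|_{L^2(B_j^+)}+\kappa^{-1/4},\qquad\kappa^{-9/4}\|g\|_2^2\lesssim\epsilon_j\|y\|^2_{L^2(B_j^+)}.$$
Glue these decompositions, and use (3.1), (3.2) and (3.12). This gives $\sup_n\mathcal T_1(u_n(t))<\infty$.

The lower bound on $L_{u_n(t)}$ is conserved. So $u_n(t)\to u(t)$ admissibly, and $u(t)\in\mathcal Q$. The solution with datum $u(t)$ is therefore $\lim u_n(t+\cdot)=u(t+\cdot)$. ∎

## 6. Proof of Theorem B

Take $\kappa=2$, and consider data $q\in C_c^\infty(2,\infty)$ with $|q|\le1$.

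At $t=0$, the function $r=2+w$ solves $r'=r^2-4-q$ and equals $2$ for large $x$. So $\sqrt3\le r\le\sqrt5$, and $|w|\le\frac12$. By (2.3), at $t=0$ we then have
$$|w(x)|\le e^{3(x-2)}\quad(x\le2),\qquad\|w\|_2\le\tfrac87\|(4-\partial_x)^{-1}q\|_2 . \tag{6.1}$$

Let $\theta$ be a smooth nonincreasing cutoff, equal to $1$ for $x\le0$ and to $0$ for $x\ge1$. Put
$$\Xi(q)=\int_0^1\|\theta w(t)\|_2^2\,dt,\qquad Q=(-1,2)\times(0,1).$$
Integrate (2.6) against $\gamma^4$, where $\gamma\in C_c^\infty$, and use Young's inequality. This gives
$$\int\gamma^4\big((w')^2+w^4\big)\lesssim_\gamma1+\int\gamma^4u^2. \tag{6.2}$$
Together with (2.5) and (6.1), it follows that
$$\Xi(q)\lesssim1+\|u\|^2_{L^2(Q)}. \tag{6.3}$$

Fix a nonzero $\gamma_0\in C_c^\infty(\frac12,1)$ with $0\le\gamma_0\le1$. For $0<a\le1$ put
$$p_\lambda(x)=a\,\gamma_0(x/\lambda^2)\cos\lambda x,\qquad m=\tfrac12a^2\|\gamma_0\|_2^2 .$$

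**Claim.** $\liminf_{\lambda\to\infty}\Xi(q+p_\lambda)\ge\Xi(q)+m/9$.

*Proof.* Let $u^\lambda,w^\lambda$ correspond to the datum $q+p_\lambda$, and put $d^\lambda=w^\lambda-w$. Since $\int p_\lambda^2/x=O(1)$, we have $q+p_\lambda\to q$ admissibly. So $u^\lambda\rightharpoonup u$ in $L^2_{\rm loc}$.

The conserved norm $\|w^\lambda\|_2$ is bounded, by (6.1). By (6.2) and the compactness argument of §5, any weak limit $\tilde w$ of $w^\lambda$ solves (2.3) with the same $u$. For almost every $t$, the difference $d=\tilde w-w$ lies in $L^2(\mathbb R)$ and satisfies $d'=(4+w+\tilde w)d$. This forces $d=0$. Thus $d^\lambda\rightharpoonup0$, and it suffices to prove
$$\liminf_{\lambda\to\infty}\int_0^1\|\theta d^\lambda\|_2^2\,dt\ge m/9.$$

Use conservation of $\int u^2$ and $\int((u')^2+2u^3)$, the Gagliardo–Nirenberg inequality, (2.6) and (2.3). Uniformly in $t$, they give
$$\|u^\lambda\|_2^2=(m+o(1))\lambda^2,\qquad\|(w^\lambda)'\|_2=O(\lambda),\qquad\|(w^\lambda)''\|_2\le(\sqrt m+o(1))\lambda^2,$$
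and $\int(|w^\lambda|^3+|w^\lambda|^4)=O(\lambda)$. By (2.5) and (2.7),
$$\frac d{dt}\int x(w^\lambda)^2=-(3m+o(1))\lambda^2.$$

To the right of $\operatorname{supp}q$, the function $w^\lambda(0)$ is the Gardner variable of $p_\lambda$. It vanishes for $x\ge\lambda^2$. Since $\|(4-\partial_x)^{-1}p_\lambda\|_2^2\to m$, (6.1) gives $\int x\,w^\lambda(0)^2\le(\frac{64}{49}m+o(1))\lambda^2$. Hence $\int x\,w^\lambda(1)^2\le-m\lambda^2$ for large $\lambda$.

Let $\Theta(x)=\int_x^\infty\theta^2$, so that $\Theta(x)\ge-x$. By (6.1), $\int\Theta\,w^\lambda(0)^2=O(1)$. So (2.5) gives
$$m\lambda^2\le\int\Theta\,w^\lambda(1)^2=3\int_0^1\|(\theta d^\lambda)'\|_2^2\,dt+o(\lambda^2)\le3\sqrt m\,\lambda^2\int_0^1\|\theta d^\lambda\|_2\,dt+o(\lambda^2).$$
The last step uses $\|v'\|_2^2\le\|v\|_2\|v''\|_2$. The claim follows by the Cauchy–Schwarz inequality. ∎

Starting from $q=0$, add packets with amplitudes $a_k=k^{-1/2}$ and disjoint supports, one at a time. Let $u^{(k)}$ be the solution after $k$ packets. If the frequencies grow fast enough, the claim and (6.3) give $\|u^{(k)}\|_{L^2(Q)}\to\infty$, because $\sum a_k^2=\infty$.

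At stage $k$, choose $\varphi_k\in C_c^\infty(Q)$ with $\|\varphi_k\|_2=1$ and $\langle u^{(k)},\varphi_k\rangle\ge\|u^{(k)}\|_{L^2(Q)}-1$. Since $u^\lambda\rightharpoonup u$, the next frequency can be taken so large that also
$$\|u^{(k+1)}-u^{(k)}\|_{H^{-1}((-k,k)\times(0,k))}\le2^{-k},\qquad|\langle u^{(k+1)}-u^{(k)},\varphi_i\rangle|\le2^{-k}\quad(i\le k).$$
Then $u^{(k)}$ converges to a distribution $u$ with $\langle u,\varphi_i\rangle\to\infty$. So $u\notin L^2(Q)$. The required datum is the sum of all the packets. ∎

## 7. Proof of Theorem C

Let $N\ge1$. Let $q_n$ be the standard approximants of $q$, and choose $h$ with $L_{q_n}\ge-h^2$. Fix $a\ge2$ with $\int_{a-1}^\infty x|q|\le\frac14$. Put $\nu(x)=\int_{x-1}^\infty|q|$, so that $\int_x^\infty|q_n|\le\nu(x)$.

We use the following classical facts for $q_n\in C_c^\infty$; see [F], [M, Ch. 3–4] and [GR1, §6]. Let $R_n$ be the right reflection coefficient, $-\varkappa_j^2$ the eigenvalues, and $c_j>0$ the norming constants. Thus $|R_n|\le1$ and $0<\varkappa_j\le h$. Put
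$$\Omega_n(s,t)=\frac1{2\pi}\int_{\mathbb R}R_n(k)e^{i(ks+8k^3t)}dk+\sum_jc_je^{8\varkappa_j^3t-\varkappa_js}.$$
Let $\mathbb H_n(x,t)$ be the operator with kernel $\Omega_n(y+z,t)$ on $(x,\infty)$. Then $\tau_n=\det(1+\mathbb H_n)$ is positive, and $u_n=-2\partial_x^2\log\tau_n$. For $x\ge a$,
$$|\Omega_n(2x,0)|\lesssim\nu(x),\qquad|\Omega_n'(2x,0)-\tfrac14q_n(x)|\lesssim\nu(x)^2. \tag{7.1}$$
The constants in (7.1) depend only on $\int_a^\infty x|q_n|$, so they are uniform in $n$.

**Step 1: the limiting kernel.** Let $\psi_n(x,k)\sim e^{ikx}$ be the Jost solution at $+\infty$. By its Volterra equation, $e^{-ika}\psi_n(a,k)$ stays within $\frac12$ of $1$ and converges uniformly on $\operatorname{Im}k\ge0$. As in [GR1], the scattering relation gives
$$R_n=A_n-\frac{\overline{\psi_n(a,k)}}{\psi_n(a,k)},\qquad A_n(k)=\frac{2ik}{\psi_n(a,k)^2\,(m_+^n-m_-^n)(k^2)},$$
where the Weyl functions are now taken at $x=a$. The poles of $A_n$ in the upper half-plane are the points $i\varkappa_j$, with residues $ic_j$. Moving the contour for $A_n$ to $\mathbb R+i(h+1)$ therefore absorbs the sum in $\Omega_n$.

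The Herglotz functions $-1/(m_+^n-m_-^n)$ are analytic off $[-h^2,\infty)$, and they converge by Lemma 2.2. By their integral representation, $A_n$ converges on the new contour, with a uniform polynomial bound. The exponential has Gaussian decay on that contour. So for $t>0$, $\Omega_n(\cdot,t)$ converges as a distribution to
$$\Omega(s,t)=\frac1{2\pi}\int_{\mathbb R+i(h+1)}A(k)e^{i(ks+8k^3t)}dk-\frac1{2\pi}\int_{\mathbb R}\frac{\overline{\psi(a,k)}}{\psi(a,k)}e^{i(ks+8k^3t)}dk,$$
where $A$ and $\psi$ are the same objects for $q$. The operator $\mathbb H(x,t)$ has kernel $\Omega(y+z,t)$ on $(x,\infty)$. Its determinant is defined by Fredholm's series.

**Step 2: convergence in norm.** Restrict to $s\ge-S$ and $t\in[t_0,t_1]\subset(0,\infty)$. We have
$$\Omega_n(\cdot,t)=\mathcal A_t*\Omega_n(\cdot,0),\qquad\mathcal A_t(s)=(24t)^{-1/3}\operatorname{Ai}\big((24t)^{-1/3}s\big).$$
Put $\mathcal A_t^{(-1)}(s)=-\int_s^\infty\mathcal A_t$, which is bounded. For $k\ge0$, $\mathcal A_t^{(k)}(s)=O(|s|^{(2k-1)/4})$ as $s\to-\infty$. All these functions decay faster than any exponential as $s\to+\infty$.

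Let $\theta$ be smooth, equal to $0$ for $s\le2a$ and to $1$ for $s\ge2a+1$. Then
$$\Omega_n(\cdot,t)=Z_n+\mathcal A_t^{(-1)}*P_n,\qquad Z_n=\mathcal A_t*\big((1-\theta)\Omega_n(\cdot,0)\big),\qquad P_n=(\theta\,\Omega_n(\cdot,0))'.$$

Test $\Omega_n(\cdot,0)$ against a nonnegative bump in $(2a,2a+1)$. By (7.1) and $|R_n|\le1$, this gives $\sum_jc_j\lesssim1$. Hence
$$|\langle\Omega_n(\cdot,0),\varphi\rangle|\lesssim\|\varphi\|_{H^1}+\int(1+e^{-hy})|\varphi(y)|\,dy .$$
So every $(s,t)$-derivative of $Z_n$ is $O(e^{-s})$, uniformly in $n$.

By (7.1), $P_n$ is supported in $[2a,\infty)$, where
$$P_n(y)=\tfrac14\theta(y)q_n(y/2)+E_n(y),\qquad|E_n(y)|\lesssim\nu(y/2)^2+1_{[2a,2a+1]}(y). \tag{7.2}$$
Since $\nu\lesssim x^{-N}$ and $\int^\infty x^{N-1}\nu<\infty$, we have
$$\int^\infty x^{2N-1}\nu^2<\infty. \tag{7.3}$$
Thus $\sup_n\int_Y^\infty y^N|P_n|\to0$ as $Y\to\infty$.

The norm of $\mathcal A_t^{(i-1)}(\cdot-y)$ in $L^p(-S,\infty)$ is $O(y)$ in the cases
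$$p=1,\ i\le1;\qquad p=2,\ i\le2;\qquad p=\infty,\ i\le3. \tag{7.4}$$
For $p=\infty$ and $i=4$ it is $O(y^{5/4})$. So in these norms the part $y>Y$ of the convolution is uniformly small, provided $N\ge5/4$ in the last case. The part $y\le Y$ obeys bounds of the same kind as $Z_n$.

By the Arzelà–Ascoli theorem and Step 1, $\Omega_n^{(i)}\to\Omega^{(i)}$ in $C([t_0,t_1];L^p(-S,\infty))$ in the cases (7.4). If $N\ge5/4$, this also holds for $i=4$, $p=\infty$.

**Step 3: the determinant.** The same representation gives
$$|\Omega_n(s,t)|\lesssim e^{-s/2}+\int_{s/2}^\infty|P_n|\le\varrho(s),$$
where, by (7.2), $\varrho$ can be chosen nonincreasing, integrable on $(-S,\infty)$ and independent of $n$. By Hadamard's inequality, the Fredholm series converge and $\tau_n\to\tau$ locally uniformly. Also $\tau(x,t)\to1$ as $x\to\infty$.

For fixed $t$, the function $\log\tau_n$ converges for large $x$. Its second derivative $-u_n/2$ is bounded in $H^{-1}_{\rm loc}$, by (3.12). Hence $\log\tau_n$ is locally bounded. It follows that $\tau>0$ and $u=-2\partial_x^2\log\tau$.

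The operator $\mathbb H$ is Hilbert–Schmidt, since $\int^\infty s\varrho^2<\infty$. So $\tau\ne0$ means that $1+\mathbb H$ is invertible on $L^2$. It is also invertible on $L^1$: there $\mathbb H$ is compact, and any null vector of $1+\mathbb H$ is bounded, hence in $L^2$. The norm of a Hankel operator on $L^p$ is at most the $L^1$ norm of its kernel function. Therefore $(1+\mathbb H_n)^{-1}$ converges in norm on $L^1$ and on $L^2$, locally uniformly in $(x,t)$.

**Step 4: regularity.** Omit $n$ and $t$ from the notation. The resolvent kernel
$$\Gamma_x(y,z)=\Omega(y+z)-\big\langle(1+\mathbb H)^{-1}\Omega(y+\cdot),\,\Omega(z+\cdot)\big\rangle_{L^2(x,\infty)}$$
solves $\Gamma_x(y,z)+\int_x^\infty\Omega(y+v)\Gamma_x(v,z)\,dv=\Omega(y+z)$. Differentiating this equation in $x$ gives $\partial_x\Gamma_x(y,z)=\Gamma_x(y,x)\Gamma_x(x,z)$.

Put $\Gamma_{ij}(x)=\partial_y^i\partial_z^j\Gamma_x(y,z)|_{y=z=x}$. Then $\Gamma_{00}=-\partial_x\log\tau_n$, and
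$$u_n=2\Gamma_{00}',\qquad\Gamma_{ij}'=\Gamma_{i+1,j}+\Gamma_{i,j+1}+\Gamma_{i0}\Gamma_{0j}. \tag{7.5}$$

We claim that for $i+j\le4$ the quantities
$$\Omega^{(i+j)}(2x)-\Gamma_{ij}(x)=\big\langle(1+\mathbb H)^{-1}\Omega^{(i)}(x+\cdot),\,\Omega^{(j)}(x+\cdot)\big\rangle$$
converge locally uniformly as $n\to\infty$, already for $N=1$. By symmetry, assume $i\le j$.

* If $i\le1$ and $j\le3$, pair $L^1$ with $L^\infty$ in (7.4).
* If $i=j=2$, use $L^2$.
* If $(i,j)=(0,4)$, integrate by parts once. The function $\gamma=(1+\mathbb H)^{-1}\Omega(x+\cdot)$ has $\gamma(x)=\Gamma_{00}$. Its derivative $\gamma'(z)=\Omega'(x+z)-\int_x^\infty\Omega'(z+v)\gamma(v)\,dv$ converges in $L^1$, and is paired with $\Omega'''$.

By (7.5), the functions $u_n$, $u_n'$, $u_n''$ and $u_n'''-32\,\Omega_n^{(4)}(2x,t)$ converge locally uniformly for $t>0$. This proves part 1. If $N=5/4$, then $\Omega_n^{(4)}$ converges too. Hence so do $u_n'''$ and, by (1.1), $\partial_tu_n$. This proves part 2.

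**Step 5: optimality.** We may assume $9/8\le N<5/4$. Let $q$ be supported in $[1,\infty)$. By Step 4, $u(\cdot,1)\in C^3$ if and only if $\Omega(\cdot,1)\in C^4$.

Let $E$ be a weak-$*$ limit point of the $E_n$. By (7.2) and (7.3), $\int y^{5/4}|E|<\infty$, so $\mathcal A_1*E\in C^3$. Thus $\Omega'(\cdot,1)-\frac14\mathcal A_1*q(\cdot/2)\in C^3$.

Suppose that $u(\cdot,1)\in C^3$ for every real $q\in L^1([1,\infty),x^Ndx)$. By the closed graph theorem, the map $q\mapsto\mathcal A_1*q(\cdot/2)$ is then bounded from this space to $C^3[0,1]$. Approximating point masses gives $|\mathcal A_1'''(-y)|\lesssim y^N$ for large $y$. But
$$\operatorname{Ai}'''(-y)=\operatorname{Ai}(-y)-y\operatorname{Ai}'(-y)$$
oscillates with amplitude comparable to $y^{5/4}$. This contradiction proves part 3. ∎
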